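\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\sm{\mathsf{m}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Rates of Convergence for Linear Stochastic Integro-Differential Equations with Sampled Observations}
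\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the Zakai equation of a jump-diffusion, and the associated filter, can be computed from $n$ linear measurements of the observation. For jumps of index $\beta\in(0,2)$, the least possible error has order $(\log n/n)^{(2-\beta)/4}$ if the measurements are fixed in advance, and $n^{-(2-\beta)/4}$ if they may be chosen adaptively. In particular, order one-half in time cannot be reached from such data. Finite difference schemes attain both rates.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\cF,P)$ carrying a $d_1$-dimensional Wiener process $w$ and an independent Poisson random measure $p(dt,dz)$ on $[0,T]\times\bR^{d_1}$ with intensity $dt\,\nu(dz)$. Here $\nu\neq0$, $\nu(\{0\})=0$ and $\int |z|^2\wedge1\,\nu(dz)<\infty$. Put $q=p-dt\,\nu(dz)$,
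$$
J_t=\int_{]0,t]}\int_{|z|\le1}z\,q(ds,dz)+\int_{]0,t]}\int_{|z|>1}z\,p(ds,dz),\qquad Y_t=w_t+J_t,
$$
and let $(\cF_t)$ be the augmented filtration of $Y$. Our subject is the approximation of the stochastic integro-differential equation (SIDE)
\begin{equation}\label{eq:SIDE}
du_t=Au_t\,dt+M^ju_t\,dw^j_t+\int_{\bR^{d_1}}\cI(z)u_{t-}\,q(dt,dz),\qquad u_0=\varphi,
\end{equation}
on $[0,T]\times\bR^d$, with summation over repeated upper indices. Typically $A$ is an integro-differential operator of order two, $M^j$ is a differential operator of order one, and $\cI(z)v=v(\cdot+z)-v$.

The Zakai equation for the unnormalized conditional density of a partially observed jump-diffusion has the form \eqref{eq:SIDE}; see \cite{GG1} and Section \ref{sec:ex}. There $P$ is the reference measure and $Y$ is the observation. K. Dareiotis and J.-M. Leahy \cite{DL} constructed two finite difference schemes for such equations. They proved convergence of order one in space and one-half in time, for an arbitrary L\'evy measure. At each step their schemes are given the increment of $w$ and the increments of certain integrals against $q$. A filter has no direct access to these numbers, since it sees only $Y$. The whole path of $Y$ determines $w$ and $q$, but finitely many values of $Y$ do not. The use of any such scheme in filtering therefore depends on the following question: how accurately can $u_T$ be computed from $n$ measurements of $Y$?

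Without jumps, much is known. J. Picard \cite{Pi} obtained order one for independent signal and observation noise. P. Florchinger and F. Le Gland \cite{FL} obtained order one-half for correlated noise. J. M. C. Clark and R. J. Cameron \cite{CC} showed that one-half is in general the best order for stochastic differential equations, by comparison with the conditional expectation given the samples. General linear measurements of a Wiener process are studied in \cite{HMR}. For equations with jumps, the upper and lower bounds known to us, such as \cite{DL,KP,ZZCC}, treat the continuous part and the jump part of the noise as separately available.

The closest earlier result comes from statistics. J. Gonz\'alez C\'azares and J. Ivanovs \cite{GI} recover the Brownian part of a L\'evy process, up to a linear drift, from equidistant samples. They reach every order below $(2-\beta)/4$, where $\beta$ is the Blumenthal--Getoor index. We know of no lower bound that holds for all methods, and of no corresponding result for filters.

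In this paper we answer the question up to constant factors. Let
$$
\omega(\delta)=\Big(\int |z|^2\wedge\delta^2\,\nu(dz)\Big)^{1/2},\qquad r_n=\omega(n^{-1/2}),\qquad \tilde r_n=\omega\Big(\sqrt{n^{-1}\log(1/r_n)}\Big).
$$
Under a regularity condition on $\nu$ and a non-degeneracy condition on the equation, the least error from $n$ linear measurements is of order $\tilde r_n$ if they are fixed in advance, and of order $r_n$ if they are chosen adaptively. For stable-like jumps these are the two rates in the abstract. The lower bounds hold in probability. They apply to point values, local averages, Fourier or wavelet coefficients, and any processing of these. The upper bounds are attained by equidistant sampling and by a bisection rule, combined with a modification of the schemes of \cite{DL}. For equidistant sampling we also find the exact constant. The same rates hold for the normalized filter under the physical measure. They are always slower than $n^{-1/2}$, and they can be arbitrarily slow.

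The proof first shows that the part of $u_T$ which the samples do not determine is, to leading order, linear in the undetermined part of the increments of $w$. For the lower bound we then regard the jumps, given the measurements, as a Gibbs point process. Adaptivity disappears under this conditioning, and an integration by parts shows that linear functionals of the jumps cannot concentrate. The integration by parts formula is that of Georgii, Nguyen and Zessin \cite{NZ}. Several other ingredients also have known origins. Thresholding of increments goes back to \cite{Ma}. The logarithm in $\tilde r_n$ is the detection threshold for sparse Gaussian sequences \cite{DJ}. In models with independent measurement errors, adaptive sensing is known to remove such a logarithm \cite{HCN}, and to achieve little more \cite{ACD}.

Section 2 contains the assumptions and the theorems, and Section 3 two examples. Section 4 collects the lemmas, from which the theorems are deduced in Section 5.

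\section{Notation and the main results}

Fix $\kappa\ge0$. For an integer $m\ge0$, let $H^m$ consist of the functions $v$ for which $(1+|x|^2)^{\kappa/2}v$ belongs to the Sobolev space $W^m_2(\bR^d)$. It carries the induced inner product $(\cdot,\cdot)_m$ and norm $\|\cdot\|_m$. Set $H^\infty=\bigcap_mH^m$, and for random $v$ set $\tn{v}_m=(\bE\|v\|_m^2)^{1/2}$. The letter $N$ stands for constants that may depend on the equation, $\nu$, $T$ and $m$, but not on $n$ or on the method. We write $a_n\asymp b_n$ if $b_n/N\le a_n\le Nb_n$ for large $n$. The increment of a process $Z$ over an interval $I$ is $\Delta_IZ$.

The function $\omega$ increases, $\omega(0+)=0$, and $\omega(\delta)/\delta$ decreases. Hence multiplying $\delta$ by a constant changes $\omega(\delta)$ by a bounded factor. With $L_n=\log(1/r_n)$ we have, for large $n$,
\begin{equation}\label{eq:rates}
n^{-1/2}\le Nr_n,\qquad r_n\le\tilde r_n\le L_n^{1/2}r_n .
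\end{equation}

\begin{assumption}\label{asm:eq}
The function $\varphi\in H^\infty$ and the linear operators $A$, $M^j$, $\cI(z)$ on $H^\infty$ are non-random, and $\cI(0)=0$. For each $m\ge0$ there is a constant $K_m$ such that, for all $v\in H^\infty$,
\begin{enumerate}
\item[(i)] $\|Av\|_m\le K_m\|v\|_{m+2}$ and $\|M^jv\|_m\le K_m\|v\|_{m+1}$;
\item[(ii)] $z\mapsto\cI(z)v$ is twice continuously differentiable in $H^m$, and $\|\partial_z^\alpha\cI(z)v\|_m\le K_m\|v\|_{m+|\alpha|}$ for $|\alpha|\le2$;
\item[(iii)] if $m\ge1$, then $2(v,Av)_m+\sum_j\|M^jv\|_m^2+\int\|\cI(z)v\|_m^2\,\nu(dz)\le K_m\|v\|_m^2$.
\end{enumerate}
\end{assumption}

Degenerate equations are allowed. By a solution we mean an adapted process that is c\`adl\`ag, is bounded in mean square, and satisfies \eqref{eq:SIDE} in every $H^m$. There is exactly one (Lemma \ref{lem:exist}), and $S_{s,t}v$ denotes the solution at time $t$ that starts from $v$ at time $s$. The operators
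$$
B^j=M^j-\partial_{z^j}\cI(0),\qquad B=(B^1,\ldots,B^{d_1}),
$$
measure how differently the equation responds to the Wiener process and to small jumps.

\begin{definition}
A \emph{measurement} is a number $\int_{]0,T]}Y_t\cdot\mu(dt)$, where $\mu$ is an $\bR^{d_1}$-valued measure of finite variation. A \emph{method} takes measurements one after another. Each $\mu$, and the decision to stop, is a measurable function of the results obtained so far. The \emph{cost} is the expected number of measurements. A method is \emph{non-adaptive} if their number and the measures are fixed in advance. We let $e_n$ be the infimum of $\tn{u_T-\hat u}_0$ over all methods of cost at most $n$ and all measurable functions $\hat u$ of their results. The same infimum over non-adaptive methods is $\tilde e_n$.
\end{definition}

Let $\tau=T/n$ and $t_k=k\tau$, and call $]t_{k-1},t_k]$ the $k$-th cell. We use two sampling rules.

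\emph{Equidistant sampling} records $Y_{t_1},\ldots,Y_{t_n}$.

\emph{Bisection} starts from these values. Whenever the increment of $Y$ between two neighbouring sample points exceeds $\sqrt\tau$ in norm, it samples the midpoint, unless the interval already has length $2^{-l}\tau$. Here $l$ is the least non-negative integer with $2^l\ge\omega(\sqrt\tau)^{-4}$.

For either rule, $\cG$ is the sigma-algebra generated by the samples and $\bar u_t=\bE[u_t|\cG]$.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{asm:eq} hold, let $m\ge0$, and let $n$ be large. For equidistant sampling, $\tn{u_T-\bar u_T}_m\le N\tilde r_n$. For bisection, $\tn{u_T-\bar u_T}_m\le Nr_n$, and the number of samples has $L_2(P)$-norm at most $Nn$.
\end{theorem}

\begin{assumption}\label{asm:nu}
There is $K\ge1$ such that $\omega(\delta)^2\le K\int_{|z|\le\delta}(\theta\cdot z)^2\,\nu(dz)$ for all unit vectors $\theta$ and all small $\delta>0$.
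\end{assumption}

If $\nu$ were finite, this integral would be $o(\delta^2)$. So the assumption forces $\nu$ to be infinite, and then
\begin{equation}\label{eq:slow}
\omega(\delta)/\delta\to\infty\quad\text{as }\delta\to0.
\end{equation}
The assumption holds if, for some $\beta\in(0,2)$ and a positive definite matrix $C$,
\begin{equation}\label{eq:stable}
\lim_{\delta\to0}\delta^{\beta-2}\int_{|z|\le\delta}zz^*\,\nu(dz)=C .
\end{equation}
Indeed, summation over dyadic shells then gives $\nu(|z|>\delta)\le N\delta^{-\beta}$ for $\delta\le1$. In this case $r_n\asymp n^{-(2-\beta)/4}$ and $\tilde r_n\asymp(\log n/n)^{(2-\beta)/4}$.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{asm:eq} and \ref{asm:nu} hold and let $\gamma\in(0,1)$. There are $c>0$ and $n_0$ with the following property. Take $n\ge n_0$ and any method of cost at most $n$. Let $f$ and $g$ be measurable functions of its results, with values in the unit ball of $H^0$ and in $\bR$, respectively. Then
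\begin{equation}\label{eq:lower}
P\big(|(u_T,f)_0-g|\le c\,r_n,\ \ |(Bu_T,f)_0|\ge\gamma\big)\le\gamma .
\end{equation}
For non-adaptive methods, \eqref{eq:lower} holds with $\tilde r_n$ in place of $r_n$.
\end{theorem}

\begin{corollary}\label{cor:rates}
Let Assumptions \ref{asm:eq} and \ref{asm:nu} hold and let $P(Bu_T\ne0)>0$. Then
$$
e_n\asymp r_n\qquad\text{and}\qquad\tilde e_n\asymp\tilde r_n .
$$
\end{corollary}

\begin{theorem}\label{thm:const}
Let Assumption \ref{asm:eq} and \eqref{eq:stable} hold, and set
$$
G^{ij}=\int_0^T\bE\,(S_{t,T}B^iu_t,S_{t,T}B^ju_t)_0\,dt .
$$
Then, for equidistant sampling,
$$
\bE\|u_T-\bar u_T\|_0^2=\big(\tr(CG)+o(1)\big)\big((2-\beta)\,\tau\log(1/\tau)\big)^{1-\beta/2}.
$$
\end{theorem}

We next show how to compute $\bar u_T$. Consider the equation of \cite{DL} without free terms. Thus $\kappa=0$, $d_1=d$, $\cI(z)v=v(\cdot+z)-v$, and
\begin{equation}\label{eq:DL}
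A=\sum_{i,j=0}^da^{ij}\partial_i\partial_j+I,\qquad M^j=\sum_{i=0}^d\sigma^{ij}\partial_i ,
\end{equation}
where $\partial_0$ is the identity and $I$ is the generator of a L\'evy process without Gaussian part. We take the coefficients to be non-random, independent of time and in $C_b^\infty$, with $(2a^{ij}-\sum_k\sigma^{ik}\sigma^{jk})_{i,j\ge1}$ uniformly positive definite. Assumption \ref{asm:eq} then holds, (iii) being the coercivity estimate of \cite{DL}.

On the grid $\bG_h=h\mathbf Z^d$, with time step $\tau'$, both schemes of \cite{DL} have the form
\begin{equation}\label{eq:scheme}
\hat u_k=R_k\hat u_{k-1}+\sum_iR_{k,i}\hat u_{k-1}\,\big(Z^i_{k\tau'}-Z^i_{(k-1)\tau'}\big),\qquad\hat u_0=\varphi .
\end{equation}
Here $R_k$ and $R_{k,i}$ are non-random bounded operators on $\ell_2(\bG_h)$. Each $Z^i$ is a component of $w$, or is $\int\psi(z)\,q(]0,\cdot],dz)$ with $|\psi(z)|\le N(|z|\wedge1)$. The two main theorems of \cite{DL} give, for $0<h<1$,
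\begin{equation}\label{eq:DLrate}
\bE\sup_{\bG_h}|u_T-\hat u_{T/\tau'}|^2+\bE\|u_T-\hat u_{T/\tau'}\|_{\ell_2(\bG_h)}^2\le N(h^2+\tau').
\end{equation}
This holds when $\tau'/h^2$ is small enough for the explicit scheme, and when $\tau'$ is small enough for the implicit-explicit scheme.

Let $\tau'$ be a multiple of $\tau$, and let $\mathsf p_t$ be the density of $Y_t$. To each interval $I$ between neighbouring sample points, with length $t$ and $y=\Delta_IY$, assign
\begin{equation}\label{eq:tweedie}
-t\nabla\log\mathsf p_t(y)\ \text{ in place of }\Delta_Iw,\qquad
t\int\psi(z)\Big(\frac{\mathsf p_t(y-z)}{\mathsf p_t(y)}-1\Big)\nu(dz)\ \text{ in place of }\int\psi(z)\,q(I,dz).
\end{equation}
Sum these quantities over the intervals in each time step and use the sums in \eqref{eq:scheme}. Call the result at time $T$ $\check u$. It depends on the samples alone.

\begin{theorem}\label{thm:fd}
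Whenever \eqref{eq:DLrate} holds, we have, for either sampling rule,
$$
\bE\sup_{\bG_h}|\bar u_T-\check u|^2+\bE\|\bar u_T-\check u\|_{\ell_2(\bG_h)}^2\le N(h^2+\tau').
$$
With $u_T$ in place of $\bar u_T$, the bound is $N(h^2+\tau'+\tilde r_n^2)$ for equidistant sampling and $N(h^2+\tau'+r_n^2)$ for bisection.
\end{theorem}

Finally we turn to the filter. Let $\kappa>d/2$, so that $H^0\subset L_1(\bR^d)$. We call \eqref{eq:SIDE} a \emph{Zakai equation} if $u_T\ge0$ and $Z:=\int u_T\,dx$ is positive with $\bE Z=1$. The physical measure is then $d\tilde P=Z\,dP$, the filter is $\pi=u_T/Z$, and the filter based on the samples is $\bar\pi=\bar u_T/\int\bar u_T\,dx$. We write $\pi(f)=\int f\pi\,dx$.

\begin{theorem}\label{thm:filter}
Let \eqref{eq:SIDE} be a Zakai equation satisfying Assumptions \ref{asm:eq} and \ref{asm:nu}, and let $n$ be large.
\begin{enumerate}
\item[(i)] $\tilde\bE\|\pi-\bar\pi\|_{L_1}$ is at most $N\tilde r_n$ for equidistant sampling and at most $Nr_n$ for bisection.
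\item[(ii)] Let $f$ be bounded and measurable, and suppose that $\int(f-\pi(f))Bu_T\,dx\neq0$ with positive probability. Then there is $c>0$ such that
$$
\tilde P\big(|\pi(f)-g|>c\,r_n\big)\ge c
$$
for every output $g$ of every method of cost at most $n$. For non-adaptive methods, $r_n$ may be replaced by $\tilde r_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some non-degeneracy of $B$ is needed: if $B=0$, the proof of Lemma \ref{lem:lin} gives the error $N\sqrt\tau$. Our lower bounds do not cover finite L\'evy measures. Unlike \cite{DL}, we do not treat random coefficients.
\end{remark}

\section{Examples}\label{sec:ex}

\textbf{A test equation.} Let $d=d_1=1$ and $\kappa=0$. Take $A=\frac12(\sigma_1^2+\sigma_2^2)\partial^2+I$, where $I$ is the generator of $J$, together with $M=\sigma_2\partial$ and $\cI(z)v=v(\cdot+z)-v$. The solution is
$$
u_t(x)=v_t(x+\sigma_2w_t+J_t),\qquad\text{where }\partial_tv=\tfrac12\sigma_1^2\partial^2v,\quad v_0=\varphi .
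$$
Here $B=(\sigma_2-1)\partial$, so Corollary \ref{cor:rates} applies if $\sigma_2\ne1$ and $\varphi\neq0$. Also $G=T(1-\sigma_2)^2\|\partial v_T\|_0^2$.

The simulations in \cite{DL} use this equation with $T=1$, $\sigma_2=1/4$, and a L\'evy density equivalent to $|z|^{-2.1}$ at the origin. Then $\beta=1.1$ and $C=20/9$, and Theorem \ref{thm:const} gives
$$
\bE\|u_1-\bar u_1\|_0^2\sim\tfrac54\,\|\partial v_1\|_0^2\,(0.9\,n^{-1}\log n)^{0.45}.
$$
The order is $0.225$ instead of $0.5$. Halving the error takes about $22$ times as many samples of $Y$, rather than $4$.

Other choices of $\nu$ make the convergence as slow as one likes. Given $b_n\downarrow0$, choose $s_i\downarrow0$ with $s_{i+1}\ge s_i/2$ and $s_i\ge b_{4^{i-1}}$. Let $\nu$ have mass $4^i(s_i-s_{i+1})$ at the point $2^{-i}$, for $i\ge1$. For $2^{-i}\le\delta<2^{1-i}$ we have $\int_{|z|\le\delta}z^2\nu(dz)=s_i$ and $\delta^2\nu(|z|>\delta)\le4s_i$. So Assumption \ref{asm:nu} holds and $r_n^2\ge b_n$, whence $e_n\ge b_n$ for all large $n$. For nonlinear stochastic differential equations, arbitrarily slow convergence was found in \cite{JMY}. Here it occurs for a linear, uniformly parabolic equation with constant coefficients.

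\medskip
\noindent\textbf{A filtering problem.} Under $\tilde P$, let $W$ and $V$ be independent Wiener processes, independent of $p$ and $X_0$, and let
\begin{align*}
dX_t&=b(X_t)\,dt+\vartheta(X_t)\,dW_t+\sigma(X_t)\,dV_t+\int\zeta(X_{t-},z)\,q(dt,dz),\\
dY_t&=\mathsf h(X_t)\,dt+dV_t+dJ_t .
\end{align*}
Suppose that all coefficients are in $C_b^\infty$, that $\vartheta\vartheta^*$ is uniformly positive definite, that $\zeta(x,0)=0$ and $|D_x\zeta|\le1/2$, and that $\int|z|^2\nu(dz)<\infty$. Let $X_0$ have a density $\varphi\in C_c^\infty$. By \cite{GG1,DGG,GG3}, the unnormalized conditional distribution of $X_t$ has a density that lies in every $W^m_2$ and solves \eqref{eq:SIDE}, with $w=V+\int\mathsf h(X)\,dt$. The operator $A$ is the adjoint of the generator of $X$, and $M^jv=\mathsf h^jv-\operatorname{div}(\sigma^jv)$. The function $v+\cI(z)v$ is the density of the image of $v\,dx$ under $x\mapsto x+\zeta(x,z)$.

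Assumption \ref{asm:eq} holds for every $\kappa$. Parts (i) and (ii) follow from the chain rule, since $\zeta$ is bounded and the maps $x\mapsto x+\zeta(x,z)$ are diffeomorphisms with uniformly bounded derivatives in both directions. For (iii) we split the jumps as in \cite{DL}. The local terms contribute at most $-c\|v\|_{m+1}^2+N\|v\|_m^2$. By (ii), the jumps with $|z|\le\delta$ contribute at most $N\omega(\delta)^2\|v\|_{m+1}^2$. The other jumps contribute at most $N(\delta)\|v\|_{m+1}\|v\|_m$. It suffices to take $\delta$ small.

For $f\in C_b^1$, the condition in Theorem \ref{thm:filter}(ii) says that, for some $j$,
$$
\pi(f\mathsf h^j)-\pi(f)\pi(\mathsf h^j)+\pi\big((\sigma^j-\partial_{z^j}\zeta(\cdot,0))\cdot\nabla f\big)\neq0
$$
with positive probability. Take $\sigma=0$ and $\zeta=0$, so that the jumps are only observation noise. The condition then holds for some $f=\mathsf h^j$, unless $\mathsf h(X_T)$ is determined by the observations.

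\section{Auxiliary results}

Assumption \ref{asm:eq} is in force throughout. Let $\bH_s$ be the space of $\cF_s$-measurable $v$ with $\tn v_m<\infty$ for all $m$. By Assumption \ref{asm:eq}(ii), $\|\cI(z)v\|_m\le N(|z|\wedge1)\|v\|_{m+1}$.

\begin{lemma}\label{lem:exist}
For $v\in\bH_s$, equation \eqref{eq:SIDE} on $[s,T]$ has a unique solution starting from $v$. For $m\ge1$,
\begin{equation}\label{eq:stab}
\tn{S_{s,t}v}_m\le N\tn v_m,\qquad \tn{S_{s,t}v-v}_m\le N\sqrt{t-s}\,\tn v_{m+2}.
\end{equation}
\end{lemma}
\begin{proof}
After conjugating by the weight, we may take $\kappa=0$. With $A+\varepsilon\Delta$ in place of $A$, the equation is linear, bounded and coercive in the Gelfand triple $(H^{m+1},H^m,H^{m-1})$. By \cite{Gy}, such an equation has a unique solution $u^\varepsilon$, which is c\`adl\`ag in $H^m$ and obeys It\^o's formula for $\|\cdot\|_m^2$. That formula and (iii) give
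$$
\tn{u_t^\varepsilon}_m\le N\tn v_m,\qquad\tn{u^\varepsilon_t-u_t^{\varepsilon'}}_m\le N|\varepsilon-\varepsilon'|\,\tn v_{m+2}.
$$
The limit as $\varepsilon\to0$ is a solution, and (iii) also gives uniqueness. The second bound in \eqref{eq:stab} follows from the equation and It\^o's isometry.
\end{proof}

By uniqueness, $S$ has the flow property and commutes with multiplication by $\cF_s$-measurable scalars. For non-random $v$, $S_{s,t}v$ is a function of the increments of $Y$ on $[s,t]$. We write $\Delta_k$ for the increment over the $k$-th cell.

\begin{lemma}\label{lem:step}
For $v\in\bH_{t_{k-1}}$ and $m\ge1$,
$$
\tn{S_{t_{k-1},t_k}v-v-\cI(\Delta_kY)v-B^jv\,\Delta_kw^j}_m\le N\tau\tn v_{m+3}.
$$
\end{lemma}
\begin{proof}
We may take $k=1$ and $v$ non-random. Write $O(\tau)$ for terms whose $\tn{\cdot}_m$-norm is at most $N\tau\|v\|_{m+3}$. The equation and \eqref{eq:stab} give
$$
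S_{0,\tau}v=v+M^jv\,w^j_\tau+\int\cI(z)v\,q(]0,\tau],dz)+O(\tau).
$$
Put $\Theta(y)=\cI(y)v$. By It\^o's formula,
$$
\Theta(Y_\tau)=\int_0^\tau\nabla\Theta(Y_s)\cdot dw_s+\int_{]0,\tau]}\int\big(\Theta(Y_{s-}+z)-\Theta(Y_{s-})\big)q(ds,dz)+O(\tau).
$$
Since $\Theta(0)=0$, Assumption \ref{asm:eq}(ii) yields
\begin{align*}
\|\nabla\Theta(y)-\nabla\Theta(0)\|_m&\le N(|y|\wedge1)\|v\|_{m+2},\\
\|\Theta(y+z)-\Theta(y)-\Theta(z)\|_m&\le N(|y|\wedge1)(|z|\wedge1)\|v\|_{m+2}.
\end{align*}
Moreover $\bE(|Y_s|\wedge1)^2\le Ns$. Therefore
$$
\Theta(Y_\tau)=\nabla\Theta(0)\cdot w_\tau+\int\cI(z)v\,q(]0,\tau],dz)+O(\tau).
$$
Subtracting the two expansions proves the lemma.
\end{proof}

For either sampling rule, let $\cG_k$ be generated by the sampled values of $Y_t-Y_{t_{k-1}}$ in the $k$-th cell. These sigma-algebras are independent and generate $\cG$, and $\Delta_kY$ is $\cG_k$-measurable. Set
$$
\epsilon_k=\Delta_kw-\bE[\Delta_kw|\cG_k],\qquad\Sigma=\tau^{-1}\bE\,\epsilon_k\epsilon_k^*,\qquad\varsigma^2=\tr\Sigma .
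$$

\begin{lemma}\label{lem:lin}
There are $D_k=(D_k^1,\ldots,D_k^{d_1})$, each a function of the sampled increments outside the $k$-th cell, such that for every $m$
\begin{align}
\tn{u_T-\bar u_T}_m&\le N(\varsigma+\sqrt\tau),\label{eq:lin1}\\
\tn{u_T-\bar u_T-\textstyle\sum_kD_k^j\epsilon_k^j}_m&\le N(\varsigma^2+\sqrt\tau),\label{eq:lin2}\\
\tn{D_k-S_{t_k,T}Bu_{t_{k-1}}}_m&\le N(\varsigma+\sqrt\tau).\label{eq:lin3}
\end{align}
\end{lemma}
\begin{proof}
We may assume $m\ge1$. Put $\cK_k=\cF_{t_k}\vee\cG$. For $v\in\bH_{t_k}$ put $\bar S_kv=\bE[S_{t_k,T}v|\cK_k]$. Then $\tn{\bar S_kv}_m\le N\tn v_m$, and
\begin{equation}\label{eq:fact}
\bE[\bar S_kv|\cK_{k-1}]=\bar S_k\,\bE[v|\cF_{t_{k-1}}\vee\cG_k].
\end{equation}
If $v$ is an indicator times a non-random function, \eqref{eq:fact} follows from the independence of the cells. The general case follows by density.

Telescoping along $(\cK_k)$ and using \eqref{eq:fact}, we get
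$$
u_T-\bar u_T=\sum_k\bar S_kd_k,\qquad d_k=u_{t_k}-\bE[u_{t_k}|\cF_{t_{k-1}}\vee\cG_k].
$$
By Lemma \ref{lem:step}, $d_k=B^ju_{t_{k-1}}\epsilon^j_k+\rho_k$ with $\tn{\rho_k}_m\le N\tau$. By \eqref{eq:fact} again, the terms $\bar S_kv_k$ are orthogonal whenever $\bE[v_k|\cF_{t_{k-1}}\vee\cG_k]=0$. Since $\epsilon_k$ is independent of $u_{t_{k-1}}$, we obtain $\tn{u_T-\bar u_T}_m^2\le Nn(\tau\varsigma^2+\tau^2)$, which is \eqref{eq:lin1}. The same argument on a shorter interval shows that, for $i\le k$ and $v\in\bH_{t_i}$,
\begin{equation}\label{eq:lin4}
\tn{S_{t_i,t_k}v-\bE[S_{t_i,t_k}v|\cK_i]}_m\le N(\varsigma+\sqrt\tau)\tn v_{m+3}.
\end{equation}

Define $D_k=\bar S_kB\bar u_{t_{k-1}}$. It is measurable with respect to $\bigvee_{i\ne k}\cG_i$. The difference in \eqref{eq:lin2} equals
$$
\sum_k\bar S_k\big(B^j(u_{t_{k-1}}-\bar u_{t_{k-1}})\epsilon_k^j+\rho_k\big).
$$
By orthogonality and \eqref{eq:lin4}, its squared norm is at most $N(\varsigma^2(\varsigma^2+\tau)+\tau)$. As $\varsigma^2\le d_1$, this proves \eqref{eq:lin2}. For \eqref{eq:lin3}, apply \eqref{eq:lin4} on $[t_k,T]$ to $B\bar u_{t_{k-1}}$, and on $[0,t_{k-1}]$ to $\varphi$.
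\end{proof}

To bound $\Sigma$ from above it suffices to exhibit an estimator of $w_\tau$. For $\sqrt\tau\le R\le1$, call a jump \emph{big} if its norm exceeds $R$, and let $J^R$ be $J$ with the big jumps removed. The big jumps are independent of $(w,J^R)$. The drift of $J^R$ has squared norm at most $N\nu(|z|>R)$, by the Cauchy--Schwarz inequality. Hence, for $t\le\tau$ and unit vectors $\theta$,
\begin{gather}
\nu(|z|>R)\le\omega(R)^2/R^2,\qquad\bE\sup_{s\le t}|J^R_s|^2\le Nt\,\omega(R)^2,\label{eq:split}\\
\bE(\theta\cdot J_\tau^R)^2\le\tau\int_{|z|\le R}(\theta\cdot z)^2\nu(dz)+N\tau^2\omega(R)^2/R^2 .\label{eq:split2}
\end{gather}
Let $\Pi_R$ be the projection onto the ball of radius $R$. For any vector $y$,
\begin{equation}\label{eq:proj}
|\Pi_Ry-w_\tau|\le|y-w_\tau|\wedge2R+|w_\tau|\one_{|w_\tau|>R}.
\end{equation}

\begin{lemma}\label{lem:mmse}
Let $n$ be large. For equidistant sampling, $\varsigma\le N\tilde r_n$. For bisection, $\varsigma\le Nr_n$, and the number of samples in a cell has $L_2(P)$-norm at most $N$.
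\end{lemma}
\begin{proof}
For equidistant sampling use $\Pi_RY_\tau$ with $R^2=8\tau L_n$. By \eqref{eq:split} and \eqref{eq:proj}, its mean square error is at most $N\tau\omega(R)^2+N\tau e^{-2L_n}\le N\tau\tilde r_n^2$.

For bisection, take $R=\sqrt\tau$ and write $\omega=\omega(\sqrt\tau)\asymp r_n$. Let $I$ be a dyadic subinterval of the first cell, of length $2^{-i}\tau$. By the fourth moment of $\Delta_Iw$ and \eqref{eq:split},
$$
P(|\Delta_IY|>\sqrt\tau)\le N(4^{-i}+2^{-i}\omega^2).
$$
The number of such intervals with $|\Delta_IY|>\sqrt\tau$ is binomial, so its $L_2$-norm is at most $N(2^{-i/2}+\omega)$. The sum over $i<l$ is at most $N(1+l\omega)\le N$. This bounds the number of samples.

Call the dyadic intervals of length $2^{-l}\tau$ \emph{final}. Among the final intervals that the rule produces, take one whose increment has the largest norm, and let $\hat z$ be that increment. Put $\hat z=0$ if there is none. Our estimator is the projection of $Y_\tau-\hat z$ onto the ball of radius $\sqrt\tau/\omega$. For this radius the last term of \eqref{eq:proj} has mean square at most $N\tau\omega^2$.

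Let $O$ be the oscillation of $w+J^R$ on $[0,\tau]$, and let $O'=\max|\Delta_I(w+J^R)|$ over all final $I$. Then $\bE O^2\le N\tau$. Also
$$
\bE O'^2\le2\Big(\sum_I\bE|\Delta_Iw|^4\Big)^{1/2}+2\sum_I\bE|\Delta_IJ^R|^2\le N\tau(2^{-l/2}+\omega^2)\le N\tau\omega^2 .
$$
We bound $e:=|Y_\tau-\hat z-w_\tau|$ according to the number of big jumps in the cell.

If there is none, then $e\le|J^R_\tau|+O'$.

Suppose there is exactly one, equal to $z$. This has probability at most $\omega^2$. If $|z|>2O+\sqrt\tau$, every dyadic interval containing the jump has increment larger than $O+\sqrt\tau$, while all other increments are at most $O$. The rule then finds the jump, and again $e\le|J^R_\tau|+O'$. Otherwise $e\le|J_\tau^R|+2|z|+O\le|J^R_\tau|+5O+2\sqrt\tau$. By independence, the case of one big jump contributes at most $N\tau\omega^2$ to the mean square.

Two or more big jumps have probability at most $\omega^4$. By \eqref{eq:proj} they contribute at most $N\omega^4\cdot\tau/\omega^2$. Altogether $\tau\varsigma^2\le N\tau\omega^2$.
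\end{proof}

\begin{lemma}\label{lem:exact}
Let \eqref{eq:stable} hold and put $\lambda^2=(2-\beta)\tau\log(1/\tau)$. For equidistant sampling, $\lambda^{\beta-2}\Sigma\to C$.
\end{lemma}
\begin{proof}
Put $y=\lambda/\sqrt\tau\to\infty$ and $\mathfrak s=\lambda^{2-\beta}=y^{2-\beta}e^{-y^2/2}$. Fix a unit vector $\theta$ and $\eta\in(0,1/4)$. Constants in this proof may depend on $\eta$. We drop the subscript $\tau$ from the processes.

\emph{Upper bound.} Estimate $w$ by $Y\one_{|Y|\le(1+2\eta)\lambda}$, and take $R=(1+3\eta)\lambda$. A big jump occurs with probability at most $N\mathfrak s/y^2$. Without big jumps, the squared error in the direction $\theta$ is at most
$$
(\theta\cdot J^R)^2+|w|^2\one_{|w|>(1+\eta)\lambda}+|w|^2\one_{|J^R|>\eta\lambda}.
$$
By \eqref{eq:split2}, the first term has mean at most $\tau\mathfrak s\big((1+3\eta)^{2-\beta}\theta^*C\theta+o(1)\big)$. The second has mean at most $N\tau e^{-(1+\eta)y^2/2}$ and the third at most $N\tau\mathfrak s/y^2$. Both are $o(\tau\mathfrak s)$.

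With one big jump, the estimator vanishes unless $|w+J^R|\ge\eta\lambda$. So the error is at most $N(|w|+|J^R|)$, and this case contributes at most $N\tau\mathfrak s/y^2$. Two or more big jumps contribute at most $N\mathfrak s^2\lambda^2=o(\tau\mathfrak s)$. Letting $\eta\to0$ gives $\limsup\theta^*\Sigma\theta/\mathfrak s\le\theta^*C\theta$.

\emph{Lower bound.} Let $\mathcal R=\{\eta\lambda<|z|\le(1-\eta)\lambda\}$, so that $\tau\nu(\mathcal R)\to0$. Let $\xi$ be the sum of the jumps in $\mathcal R$, and let $\psi(w+\xi)=\bE[\theta\cdot\xi\,|\,w+\xi]$. Revealing $J-\xi$ can only reduce the error, so
$$
\tau\,\theta^*\Sigma\theta\ge\bE\big(\theta\cdot\xi-\psi(w+\xi)\big)^2 .
$$
The left side is at most $N\tau\mathfrak s$, and $P(\xi=0)\to1$. Thus the set $F=\{|\psi|>\sqrt\tau\}$ satisfies $P(w\in F)\le N\mathfrak s$. Apply H\"older's inequality with exponent $1/(1-\eta)$ to the density of a shifted Gaussian. Uniformly in $z\in\mathcal R$, this gives
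$$
P(w+z\in F)\le P(w\in F)^{\eta}\exp\Big(\frac{\eta}{1-\eta}\frac{|z|^2}{2\tau}\Big)\le Ny^2e^{-\eta^2y^2/2}\to0 .
$$
Keeping only the event of exactly one jump in $\mathcal R$, we find
$$
\theta^*\Sigma\theta\ge(1-o(1))\int_{\mathcal R}\big((|\theta\cdot z|-\sqrt\tau)^+\big)^2\nu(dz).
$$
Since $\sqrt\tau\le|z|/(\eta y)$ on $\mathcal R$, the right side is at least $\mathfrak s\big(((1-\eta)^{2-\beta}-\eta^{2-\beta})\theta^*C\theta-o(1)\big)$. Now let $\eta\to0$.
\end{proof}

We come to the key estimate for general methods. Identify a measure $\mu$ with the left-continuous function $\phi(t)=\mu([t,T])$, and write $\phi[Y]=\int Y_t\cdot\mu(dt)$. Then $\phi[w]=\int\phi\cdot dw$ and $\phi[z\one_{[t,T]}]=\phi(t)\cdot z$. Call a method \emph{normalized} if
\begin{itemize}
\item it takes a fixed number $n'$ of measurements $\xi_i=\phi_i[Y]$;
\item the $\phi_i$ are orthonormal in $L_2([0,T];\bR^{d_1})$;
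\item the first $d_1n$ measurements are the numbers $\tau^{-1/2}\Delta_kY^j$.
\end{itemize}
For such a method put $\xi=(\xi_1,\ldots,\xi_{n'})$, $g_i=\phi_i[w]$, $\ell_t=\sum_i|\phi_i(t)|^2$ and $\sm=dt\,\nu(dz)$. Note that $\int_0^T\ell_t\,dt=n'$.

Given $J,g_1,\ldots,g_{i-1}$, the function $\phi_i$ is known. The components of $w$ orthogonal to $\phi_1,\ldots,\phi_{i-1}$ keep their Gaussian law, by induction on $i$. So $g_i$ is conditionally standard normal. It follows that, given $p$, the vector $\xi$ has density proportional to
$$
\exp\Big(-\frac12\sum_i(\xi_i-\phi_i[J])^2\Big),\qquad\phi_i=\phi_i(\xi_1,\ldots,\xi_{i-1}).
$$
Adding an atom $x=(t,z)$ to $p$, with $\xi$ held fixed, multiplies this density by
$$
\cE(x)=\exp\Big(\sum_ig_i\,\phi_i(t)\cdot z-\frac12\sum_i(\phi_i(t)\cdot z)^2\Big),\qquad g_i=\xi_i-\phi_i[J].
$$
The Mecke formula \cite{LP} states that $\bE\int F(p,x)\,p(dx)=\int\bE F(p+\delta_x,x)\,\sm(dx)$ for $F\ge0$. Applying it for each fixed value of $\xi$ and integrating, we obtain
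\begin{equation}\label{eq:GNZ}
\bE\int F(\xi,p-\delta_x,x)\,p(dx)=\bE\int F(\xi,p,x)\,\cE(x)\,\sm(dx).
\end{equation}

Fix $L\ge1$, $\delta>0$, and $x=(t,z)$ with $|z|\le\delta$. In the definition of $\cE(x)$, keep only those $i$ for which $\sum_{i'\le i}|\phi_{i'}(t)|^2\le L/\delta^2$, and call the result $\cE'(x)$. This selection is predictable, and the sum of the retained $(\phi_i(t)\cdot z)^2$ is at most $L$. Hence
\begin{equation}\label{eq:stop}
\bE\,\cE'(x)=1,\qquad\bE\,\cE'(x)^2\le e^L,\qquad\cE'(x)=\cE(x)\ \text{ on }\{\ell_t\le L/\delta^2\}.
\end{equation}

\begin{lemma}\label{lem:anti}
Consider a normalized method. Let $g\in\bR$ and $a_1,\ldots,a_n\in\bR^{d_1}$ be functions of $\xi$. Put $a(t)=a_k$ on the $k$-th cell and $\Lambda=\sum_ka_k\cdot\Delta_kw$. Let $0<\delta'<\delta$ and $Q>0$, let $\cA\subset\,]0,T]\times\{\delta'<|z|\le\delta\}$ be a non-random Borel set, and define
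$$
\Gamma=\{(t,z)\in\cA:\ \ell_t\le L/\delta^2,\ |a(t)|\le Q\},\qquad\Xi=\int_\Gamma(a(t)\cdot z)^2\,p(dt,dz).
$$
Put $s=\omega(\delta)$. If $2Le^{2L}s^2\le1$ and $b\ge Q\delta$, then
$$
\bE\,\Xi\,\one_{|\Lambda-g|\le b}\le3Q\sqrt T\,bs .
$$
\end{lemma}
\begin{proof}
Let $\chi(x)=\one_\Gamma(x)\,a(t)\cdot z$, which depends only on $\xi$ and $x$. Set
$$
U=\int\chi\,dp-\int\chi\,\cE\,d\sm .
$$
Since $\sm(\cA)<\infty$, \eqref{eq:stop} shows that both integrals are square integrable. For square integrable $\Phi=\Phi(\xi,p)$, two uses of \eqref{eq:GNZ} give
\begin{align}
\bE\,U\Phi&=\bE\int\chi(x)\big(\Phi(\xi,p)-\Phi(\xi,p-\delta_x)\big)p(dx)\label{eq:ibp1}\\
&=\bE\int\chi(x)\cE(x)\big(\Phi(\xi,p+\delta_x)-\Phi(\xi,p)\big)\sm(dx).\label{eq:ibp2}
\end{align}

The increments $\Delta_kY$ are functions of $\xi$, and $\Delta_kw=\Delta_kY-\Delta_kJ$. So adding the atom $x$ increases $g-\Lambda$ by $a(t)\cdot z$. Let $\Phi$ be $g-\Lambda$ truncated to $[-2b,2b]$. The integrand in \eqref{eq:ibp1} is then non-negative, and it equals $\chi(x)^2$ when $|\Lambda-g|\le b$. Therefore
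$$
\bE\,\Xi\one_{|\Lambda-g|\le b}\le\bE\,U\Phi\le2b\,(\bE U^2)^{1/2}.
$$

It remains to show that $\bE U^2\le2Q^2Ts^2$. Put $\mathsf K(t,t')=\sum_i\phi_i(t)\phi_i(t')^*$ and $\mathsf k(x,x')=z^*\mathsf K(t,t')z'$. Adding the atom $x$ multiplies $\cE(x')$ by $e^{-\mathsf k(x,x')}$. So \eqref{eq:ibp2} with $\Phi=U$ gives
\begin{equation}\label{eq:U2}
\bE U^2=\bE\int\chi^2\cE\,d\sm+\bE\iint(\chi\cE)(x)\,(\chi\cE)(x')\big(1-e^{-\mathsf k(x,x')}\big)\sm(dx)\,\sm(dx').
\end{equation}
Let $m_t=\int\one_\Gamma|z|^2\cE(t,z)\,\nu(dz)$. By \eqref{eq:stop}, $\bE m_t\le s^2$ and $\bE m_t^2\le e^Ls^4$. The first term of \eqref{eq:U2} is thus at most $Q^2Ts^2$.

On $\Gamma\times\Gamma$ we have $|\mathsf k|\le L$, and so $|1-e^{-\mathsf k}-\mathsf k|\le e^L\mathsf k^2$. Put $v_t=\int z\,\chi\cE\,\nu(dz)$. By Bessel's inequality, the part of the double integral that is linear in $\mathsf k$ equals
$$
\sum_i\Big(\int_0^T\phi_i(t)\cdot v_t\,dt\Big)^2\le\int_0^T|v_t|^2dt\le Q^2\int_0^Tm_t^2\,dt .
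$$
By orthonormality, $\int_0^T|\mathsf K(t,t')|^2dt'=\ell_t$ in the Hilbert--Schmidt norm. Since $|\chi|\le Q\delta$ and $m_tm_{t'}\le(m_t^2+m_{t'}^2)/2$, the remaining part is at most
$$
e^LQ^2\delta^2\iint m_tm_{t'}|\mathsf K(t,t')|^2dt\,dt'\le e^LQ^2\delta^2\int_0^Tm_t^2\ell_t\,dt\le Le^LQ^2\int_0^Tm_t^2\,dt .
$$
Hence $\bE U^2\le Q^2Ts^2(1+2Le^{2L}s^2)\le2Q^2Ts^2$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Combine \eqref{eq:lin1}, Lemma \ref{lem:mmse} and \eqref{eq:rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It is enough to prove \eqref{eq:lower} with $7\gamma$ on the right, since we may then replace $\gamma$ by $\gamma/7$. None of the constants chosen below, and no requirement that $n$ be large, depends on the method, $f$ or $g$.

\emph{Step 1: normalization.} Interrupt the method after $\lceil n/\gamma\rceil$ measurements, and set $f=0$, $g=0$ if it has not stopped. By Markov's inequality this affects an event of probability at most $\gamma$. Put the $d_1n$ normalized cell increments first, and apply the Gram--Schmidt procedure as the measurements are taken. If a functional lies in the span of its predecessors, or if the method has stopped, use instead the first dyadic step function outside that span. We obtain a normalized method with $n'=d_1n+\lceil n/\gamma\rceil$ whose results determine $f$ and $g$. It is non-adaptive if the original method was.

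Let $\eta\in(0,1)$ be a number to be chosen. Set $L=1$ in the general case and $L=L_n/2$ in the non-adaptive case, and put
$$
\delta^2=\eta L/n',\qquad s=\omega(\delta).
$$
Then $s$ is comparable to $r_n$, respectively $\tilde r_n$, with constants depending on $\gamma$ and $\eta$. Since $s^2\le Lr_n^2$, we have $Le^{2L}s^2\to0$ in both cases. By \eqref{eq:slow}, $\delta=o(s)$.

\emph{Step 2: linearization.} Take $D_k$ from Lemma \ref{lem:lin} for equidistant sampling, and set $a_k=(D_k,f)_0$. Define $\Lambda$ as in Lemma \ref{lem:anti}. By \eqref{eq:lin2},
\begin{equation}\label{eq:red}
(u_T,f)_0-g=\Lambda-g'+\rho,
\end{equation}
where $g'$ is a function of $\xi$. By Lemma \ref{lem:mmse}, \eqref{eq:rates} and \eqref{eq:slow},
$$
(\bE\rho^2)^{1/2}\le N(L_nr_n^2+n^{-1/2})=o(s).
$$

\emph{Step 3: few jumps are closely examined.} By Assumption \ref{asm:nu} we can choose $\delta'\in(0,\delta)$ so that $\int_{\delta'<|z|\le\delta}(\theta\cdot z)^2\nu(dz)\ge s^2/(2K)$ for all unit vectors $\theta$. Let $\varepsilon\in(0,T/2)$ be a number to be chosen, let $t_*$ be the last grid point not exceeding $T-\varepsilon$, and put
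$$
\cA=\,]t_*,T]\times\{\delta'<|z|\le\delta\}.
$$
We claim that
\begin{equation}\label{eq:bad}
\bE\int_\cA|z|^2\one_{\ell_t>L/\delta^2}\,p(dt,dz)\le N\sqrt\eta\,s^2 .
\end{equation}
Since $\int_0^T\ell_t\,dt=n'$, the set $\{t:\ell_t>L/\delta^2\}$ has Lebesgue measure at most $\eta$. In the non-adaptive case this set is non-random, and \eqref{eq:bad} follows. In the general case, apply \eqref{eq:GNZ} to the complementary indicator and use \eqref{eq:stop} with $L=1$. The left side of \eqref{eq:bad} then equals
$$
\int_\cA|z|^2\,\bE\big[\cE'(x)\one_{\ell_t>\delta^{-2}}\big]\sm(dx)\le s^2\sqrt e\int_0^TP(\ell_t>\delta^{-2})^{1/2}dt\le s^2\sqrt{eT\eta}.
$$

\emph{Step 4: $\Xi$ is large.} Choose $Q$ with $P(\|Bu_T\|_0>Q-1)\le\gamma$. Put $c_1=1/(4K)$ and $\gamma_1^2=c_1\gamma^2/48$. By \eqref{eq:lin3} and \eqref{eq:stab}, for large $n$ and all $k$ with $t_k>t_*$,
\begin{equation}\label{eq:near}
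\tn{D_k-Bu_{t_*}}_0^2+\tn{Bu_T-Bu_{t_*}}_0^2\le N\varepsilon .
\end{equation}
Call an atom $(t,z)\in\cA$ of $p$, lying in the $k$-th cell, \emph{bad} if $\ell_t>L/\delta^2$ or $\|D_k-Bu_{t_*}\|_0>\gamma_1$. Let $\Xi'$ be the sum of $|z|^2$ over the bad atoms. The variable $D_k-Bu_{t_*}$ is independent of the jumps in the $k$-th cell. So \eqref{eq:bad} and \eqref{eq:near} give
$$
\bE\,\Xi'\le N(\sqrt\eta+\varepsilon^2/\gamma_1^2)s^2 .
$$
We now fix first $\varepsilon$ and then $\eta$ so small that each of the events
\begin{equation}\label{eq:ev1}
\|Bu_T-Bu_{t_*}\|_0\le\gamma_1,\qquad Q^2\Xi'\le c_1\gamma^2\varepsilon s^2/8
\end{equation}
has probability at least $1-\gamma$.

The entries of the matrix $\mathsf Z=\int_\cA zz^*\,p(dt,dz)$ have variance at most $T\delta^2s^2=o(s^4)$. Hence, for large $n$, with probability at least $1-\gamma$,
\begin{equation}\label{eq:ev2}
\theta^*\mathsf Z\theta\ge c_1\varepsilon s^2\ \text{ for all unit }\theta,\qquad\tr\mathsf Z\le3\varepsilon s^2 .
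\end{equation}

Put $a_*=(Bu_T,f)_0$. Suppose that \eqref{eq:ev1} and \eqref{eq:ev2} hold and that $\gamma\le|a_*|\le Q-1$. At an atom in $\cA$ that is not bad, $|a(t)-a_*|\le2\gamma_1\le1$. Such an atom therefore lies in the set $\Gamma$ of Lemma \ref{lem:anti}, and
$$
(a(t)\cdot z)^2\ge\tfrac12(a_*\cdot z)^2-4\gamma_1^2|z|^2 .
$$
Summing over these atoms gives
$$
\Xi\ge\tfrac12a_*^*\mathsf Za_*-4\gamma_1^2\tr\mathsf Z-Q^2\Xi'\ge c_2s^2,\qquad c_2:=c_1\gamma^2\varepsilon/8 .
$$
We have shown that $P(|a_*|\ge\gamma,\ \Xi<c_2s^2)\le4\gamma$.

\emph{Step 5: conclusion.} Let $c_3=\gamma c_2/(3Q\sqrt T)$ and $b=c_3s$. For large $n$ we have $b\ge Q\delta$, and Lemma \ref{lem:anti} yields
$$
P(|\Lambda-g'|\le b,\ \Xi\ge c_2s^2)\le\gamma .
$$
Also $P(|\rho|>b/2)\le\gamma$ for large $n$. By \eqref{eq:red} and Step 4, the event $\{|(u_T,f)_0-g|\le b/2,\ |a_*|\ge\gamma\}$ has probability at most $6\gamma$. Step 1 adds one more $\gamma$. Finally, $b/2\ge c\,r_n$ in the general case and $b/2\ge c\,\tilde r_n$ in the non-adaptive case, for some $c>0$.
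\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For the upper bounds use Theorem \ref{thm:upper} with $\lfloor n/N\rfloor$ cells. For the lower bounds, note that $H^0$ is separable. So there are a non-random $f$ with $\|f\|_0=1$ and $\gamma>0$ such that $P(|(Bu_T,f)_0|\ge\gamma)\ge2\gamma$. Theorem \ref{thm:lower} with $g=(\hat u,f)_0$ gives $P(\|u_T-\hat u\|_0>c\,r_n)\ge\gamma$, and likewise with $\tilde r_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By Lemma \ref{lem:exact}, $\varsigma^2+\sqrt\tau=o(\varsigma)$. By \eqref{eq:lin2} we may therefore replace $u_T-\bar u_T$ by $\sum_kD^j_k\epsilon^j_k$. The terms of this sum are orthogonal and $D_k$ is independent of $\epsilon_k$. So its mean square norm is
$$
\Sigma^{ij}\,\tau\sum_k\bE(D_k^i,D_k^j)_0 .
$$
For $t$ in the $k$-th cell, \eqref{eq:lin3}, \eqref{eq:stab} and the flow property give $\tn{D_k-S_{t,T}Bu_t}_0\le N(\varsigma+\sqrt\tau)$. Hence $\tau\sum_k\bE(D_k^i,D_k^j)_0\to G^{ij}$, and Lemma \ref{lem:exact} finishes the proof.
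\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
For a fixed interval $I$, the two expressions in \eqref{eq:tweedie} are the conditional expectations, given $\Delta_IY$, of the increments they replace. The first identity is Gaussian integration by parts (Tweedie's formula \cite{Ef}), and the second is the Mecke formula.

The event that bisection ends with a given partition is determined by the increments of $Y$ over that partition. On this event, conditioning on $\cG$ is the same as conditioning on these increments. So, for both rules, the sums used to define $\check u$ are the conditional expectations given $\cG$ of the increments in \eqref{eq:scheme}.

Given $\cG$, different cells are independent. Thus $\hat u_{k-1}$ is conditionally independent of the increments in the $k$-th time step. Taking conditional expectations in \eqref{eq:scheme}, we get $\check u=\bE[\hat u_{T/\tau'}|\cG]$ by induction. The first assertion now follows from \eqref{eq:DLrate} and Jensen's inequality. The second follows from Theorem \ref{thm:upper} with $m>d/2$, because $H^m$ embeds into $C_b$ and, uniformly in $h<1$, into $\ell_2(\bG_h)$.
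\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
We have $Z\|\pi-\bar\pi\|_{L_1}\le2\|u_T-\bar u_T\|_{L_1}\le N\|u_T-\bar u_T\|_0$. So (i) follows from Theorem \ref{thm:upper}.

For (ii) we may assume $|f|\le1$ and, after truncation, $|g|\le1$. Since $H^0\subset L_1$, there are a constant $N_0$ and a function $F$ of the results with $\|F\|_0\le1$ such that $N_0(v,F)_0=\int(f-g)v\,dx$ for all $v\in H^0$. Put $\mathsf v=\int(f-\pi(f))Bu_T\,dx$. Then
$$
N_0(u_T,F)_0=Z(\pi(f)-g),\qquad N_0(Bu_T,F)_0=\mathsf v+(\pi(f)-g)\int Bu_T\,dx .
$$
Choose $\gamma>0$ so small that the event
$$
\Omega_0=\Big\{|\mathsf v|\ge2N_0\gamma,\ \ Z+\Big|\int Bu_T\,dx\Big|\le1/\gamma\Big\}
$$
has $P(\Omega_0)\ge2\gamma$. Take $c$ from Theorem \ref{thm:lower} and set $c'=c\gamma N_0$. On $\Omega_0$, for large $n$, the inequality $|\pi(f)-g|\le c'r_n$ implies both $|(u_T,F)_0|\le c\,r_n$ and $|(Bu_T,F)_0|\ge\gamma$. By Theorem \ref{thm:lower}, $P(|\pi(f)-g|>c'r_n)\ge\gamma$. As $Z>0$, all events of $P$-probability at least $\gamma$ have $\tilde P$-probability bounded below by a positive constant. The non-adaptive case is the same with $\tilde r_n$.
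\end{proof}

\begin{remark}
In Theorem \ref{thm:filter} the cost may equally be computed under $\tilde P$. Bisection has $\tilde P$-cost at most $Nn$, because $Z\in L_2(P)$. The lower bound uses the cost only in Step 1. There it suffices that the number of measurements divided by $n$ be tight, and this property is shared by equivalent measures.
\end{remark}

\end{document}
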